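\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{An elementary construction of a Poisson factor matching\\ of optimal tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tim\'ar proved that two independent Poisson processes of intensity 1 in $\R^d$,
$d\geq 3$, have a factor perfect matching in which the matching distance has tail at
most $b\exp(-cr^d)$. His proof uses the optimal allocation of Mark\'o and Tim\'ar and the
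Bowen--Kun--Sabok theorem on hyperfinite graphings. We give a short, self-contained
proof that uses neither. A fractional matching is rounded inside large balls, and the
rounding error is absorbed by moving mass one step along a path through the points near
each sphere.
\end{abstract}

\bigskip

Throughout, $\omega_1$ and $\omega_2$ are independent Poisson point processes of
intensity 1 in $\R^d$. A random object is a \emph{factor} if it is a measurable function
of $(\omega_1,\omega_2)$, defined almost surely, that commutes with translations. A
\emph{perfect matching} is a bijection $m:\omega_1\to\omega_2$. The distance from a
typical point to its partner in a factor perfect matching is described by the Palm
probability
\begin{equation}\label{palm}
\P\bigl(|m(0)|>r\bigm|0\in\omega_1\bigr)
=\E\,\#\{x\in\omega_1\cap[0,1)^d:\ |m(x)-x|>r\}.
\end{equation}
A ball of radius $r$ misses $\omega_2$ with probability $\exp(-c_dr^d)$, so only the
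constants can be improved in the following theorem, of which we give a new proof.

\begin{theorem}[Tim\'ar \cite{T}]\label{main}
For every $d\geq3$ there are $b,c>0$ and a factor perfect matching
$m:\omega_1\to\omega_2$ such that, for all $r>0$,
\[
\P\bigl(|m(0)|>r\bigm|0\in\omega_1\bigr)<b\exp(-cr^d).
\]
\end{theorem}

Holroyd, Pemantle, Peres and Schramm \cite{HPPS} reached this tail with the help of extra
randomness and left the case of factors open. Tim\'ar settled it by combining two
substantial results. The allocation of Mark\'o and Tim\'ar \cite{MT} yields a fractional
matching with the right tail, and the theorem of Bowen, Kun and Sabok \cite{BKS} on
one-ended hyperfinite graphings finds a factor perfect matching inside its support.
Spinka and Yakir \cite{SY} recently proved an analogue on non-amenable graphs, using
expansion that $\R^d$ does not have.

The main simplification here comes from allowing the matching to leave that support.
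Lengthening edges by a bounded factor affects only the constants in Theorem~\ref{main},
and with this freedom the rounding can be done by hand. We also need less than \cite{MT}
provides: we construct no factor allocation, and our only limit of cells is a limit of
boxes whose corners converge. The tools are Chernoff's bound, the Borel--Cantelli lemma,
ergodicity of the Poisson process, and the rounding of flows in a finite graph.

Several ideas are borrowed. Building cells by moving walls, and intersecting the cells of
the two processes, goes back to Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Controlling this
scheme for all shifts of the grid at once and then averaging is the idea of \cite{MT}, and
our proof of Theorem~\ref{fractional} is a streamlined form of that argument, with random
nested grids as in \cite{HPPS,MU}. Marks and Unger \cite{MU} round flows on
$\Z^d$-actions inside finite sets with disjoint connected boundaries, using the ``toasts''
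of Gao, Jackson, Krohne and Seward; see also \cite{BKS,BKS2,MNP}. We follow that outline.
An integer flow need not be a matching, however, and what we add is a boundary correction
that keeps all weights nonnegative, no matter how irregular the points are. It combines
Sekanina's ordering of a connected graph \cite{S} with the rounding of partial sums by a
flow, as in \cite{K}.

We write $B(z,r)$ for the closed ball of radius $r$ about $z$, and $\omega_i(A)$ for the
number of points of $\omega_i$ in $A$. Constants, including those implicit in $O(\cdot)$,
depend only on $d$.

\begin{definition}
A \emph{fractional perfect matching} is a matrix $f:\omega_1\times\omega_2\to[0,1]$ in
which every row and every column sums to 1. Given $R:\R^d\to(0,\infty)$, put
$B_x=B(x,R(x))$. We call $R$ a \emph{range function} for $f$ if $R$ is
$\frac13$-Lipschitz, the balls $B_x$ $(x\in\omega_1)$ cover $\R^d$, and each row
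$f(x,\cdot)$ is supported in $B_x$.
\end{definition}

The Lipschitz condition alone gives
\begin{equation}\label{lip}
R(x)\le\tfrac32R(z)\ \text{ if }z\in B_x,
\qquad\qquad
R(y)\le2R(x)\ \text{ if }B_x\cap B_y\ne\emptyset .
\end{equation}
By the first inequality, a bounded set meets only finitely many of the balls $B_x$,
$x\in\omega_1\cup\omega_2$.

We deduce Theorem~\ref{main} from two statements, both proved in full below.

\begin{theorem}\label{fractional}
Let $d\ge3$. There is a factor fractional perfect matching with a factor range function
$R$ such that $\P(R(0)>r)\le b_0\exp(-c_0r^d)$ for some $b_0,c_0>0$ and all $r>0$.
\end{theorem}

\begin{theorem}\label{rounding}
Let $d\ge2$. If a factor fractional perfect matching has a factor range function $R$,
then there is a factor perfect matching $m$ with $|m(x)-x|\le29R(x)$ for every
$x\in\omega_1$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{main}]
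Take $R$ from Theorem~\ref{fractional} and $m$ from Theorem~\ref{rounding}. We have
$R\le R(0)+\sqrt d$ on $[0,1)^d$, and $\E[\omega_1([0,1)^d)^2]=2$. By the Cauchy--Schwarz
inequality, \eqref{palm} is at most
\[
\Bigl(2\,\P\bigl(R(0)>r/29-\sqrt d\,\bigr)\Bigr)^{1/2}<b\exp(-cr^d)
\]
for suitable $b,c>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{fractional}]
For $k\ge0$ let $s_k=2^{\lfloor k/d\rfloor}$. A \emph{$k$-box} is any translate of
$[0,2s_k)^j\times[0,s_k)^{d-j}$, where $j=k\bmod d$; it has volume $2^k$. A $(k+1)$-box
$Q$ is split by a wall into two $k$-boxes, its \emph{halves}, each of width $s_k$ in the
direction normal to the wall. Set
\[
s(Q)=s_k,\qquad
\delta(Q)=\min\Bigl\{1,\ \max_{i,H}\bigl|2^{-k}\omega_i(H)-1\bigr|\Bigr\},
\]
where $i\in\{1,2\}$ and $H$ runs over the two halves. Taking the supremum over all
$(k+1)$-boxes and all $k\ge0$, define
\[
\rho(z)=1+\sup_Q\Bigl\{s(Q)\,\delta(Q)^{4/5}-\frac{\dist(z,Q)}{90d}\Bigr\},
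\qquad R=30d\,\rho .
\]
Boxes with rational corners give the same supremum, so $R$ is measurable. It commutes with
translations, and if $R(0)<\infty$ then it is finite and $\frac13$-Lipschitz. By
definition, $\rho\ge1$ and
\begin{equation}\label{delta}
\delta(Q)\le\min\bigl\{1,(\rho(z)/s(Q))^{5/4}\bigr\}\qquad\text{whenever }z\in Q .
\end{equation}

\medskip\noindent\emph{The tail of $R$.}
Let $r$ be large and suppose that $\rho(0)>1+r$. Then some $Q$ has $s:=s(Q)>r$,
$\dist(0,Q)<90ds$ and $\delta(Q)>(r/s)^{5/4}$. So for some $i$ and some half $H$ of $Q$,
\[
|\omega_i(H)-\vol H|>t:=r^{5/4}s^{d-5/4}.
\]
Round the corners of $H$ inwards and outwards to $s^{-1}\Z^d$, obtaining boxes
$H^-\subset H\subset H^+$. Their volumes differ by $O(s^{d-2})$, which is less than $t/2$.
Hence one of $\omega_i(H^-)$ and $\omega_i(H^+)$ differs from its mean by more than $t/2$.
For a given $s$ there are $O(s^{4d})$ possible boxes $H^\pm$, each of volume $O(s^d)$.
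Chernoff's bound for a Poisson variable $N$ of mean $\lambda$ states that
$\P(|N-\lambda|>u)\le2\exp(-u^2/(2\lambda+2u))$. Since $t\le s^d$, and since
$t^2/s^d=r^{5/2}s^{d-5/2}\ge\max\{r^d,\sqrt s\}$ for $d\ge3$, there is $c_1>0$ with
\begin{equation}\label{union}
\P(\rho(0)>1+r)\le\sum_{s=1,2,4,\dots}O(s^{4d})\,e^{-c_1(r^d+\sqrt s)}
=O\bigl(e^{-c_1r^d}\bigr).
\end{equation}
This is the required tail bound. In particular, $R$ is almost surely finite.

\medskip\noindent\emph{The cells.}
Fix any nested sequence $\D=(\D_k)_{k\ge0}$ in which $\D_k$ is a grid of $k$-boxes tiling
$\R^d$, and let $Q_k(z)$ be the box of $\D_k$ containing $z$. Fix $i\in\{1,2\}$. We give
each $x\in\omega_i$ a closed box $C_k(x)$, its \emph{cell}, so that whenever $Q\in\D_k$
meets $\omega_i$, the cells of the points in $Q$ have equal volumes and tile the closure of
$Q$. For $k=0$, cut $Q$ into equal slabs along the first axis and assign them to the points
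in lexicographic order. If $Q\in\D_{k+1}$ has $N'$ and $N''$ points in its halves, with
$N'+N''>0$, move the wall until it divides the volume of $Q$ in the ratio $N':N''$. Stretch
each half affinely, together with its cells. No point moves further than the wall, which
moves by
\[
s_k\,\frac{|N'-N''|}{N'+N''}\le s_k\,\delta(Q).
\]
This inequality is trivial if $\delta(Q)=1$. Otherwise it holds because $N'/N''$ and
$N''/N'$ are at most $(1+\delta(Q))/(1-\delta(Q))$. By \eqref{delta}, the total distance
travelled by any point of $C_0(x)$ is at most
\[
\sum_{k\ge0}s_k\min\bigl\{1,(\rho(x)/s_k)^{5/4}\bigr\}
\le d\rho(x)\Bigl(2+\frac1{1-2^{-1/4}}\Bigr)\le9d\rho(x).
\]
Therefore the corners of $C_k(x)$ converge to those of a closed box $C(x)$. As
$C_0(x)\subset B(x,\sqrt d)$, all these boxes lie in $B(x,10d\rho(x))=B(x,R(x)/3)$.

The boxes $C(x)$, $x\in\omega_i$, have volume 1 and tile $\R^d$. Indeed, \eqref{delta}
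gives $2^{-k}\omega_i(Q_k(z))\to1$ for every $z$, so
$\vol C(x)=\lim_k2^k/\omega_i(Q_k(x))=1$. Disjointness of the interiors passes to the
limit. Finally, for all large $k$ a given $z$ lies in some $C_k(x)\subset B_x$. Only
finitely many $B_x$ contain $z$, so the same $x$ occurs infinitely often, and then
$z\in C(x)$.

It follows that
\[
f_\D(x,y)=\vol\bigl(C(x)\cap C(y)\bigr),\qquad x\in\omega_1,\ y\in\omega_2,
\]
is a fractional perfect matching, and that the balls $B_x$, $x\in\omega_1$, cover $\R^d$.
If $f_\D(x,y)>0$, then $|x-y|\le(R(x)+R(y))/3\le R(x)$ by \eqref{lip}. Thus $R$, which does
not depend on $\D$, is a range function for every $f_\D$.

\medskip\noindent\emph{Averaging.}
Let $\D_0$ be the unit grid shifted by a uniform vector in $[0,1)^d$, and let $\D_{k+1}$ be
chosen by a fair coin from the two grids of $(k+1)$-boxes that $\D_k$ refines. Each $\D_k$
is then a uniformly shifted grid and determines the earlier ones, so the law of $\D$ is
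translation invariant. Keeping $\omega_1$ and $\omega_2$ fixed, let $f$ be the average of
$f_\D$ over this law. Then $f$ is a factor fractional perfect matching with range
function $R$.
\end{proof}

The next proof uses two classical facts about finite graphs, whose proofs we recall.

\begin{itemize}
\item[(A)] \emph{If a real flow on a finite directed graph has integer net inflow at every
vertex, then each of its values can be replaced by its floor or its ceiling so that all net
inflows stay the same} (see \cite[Corollary 5.2]{MU}). Indeed, no vertex meets exactly one
non-integer edge, so these edges, if there are any, contain an undirected cycle. Push flow
around it until one of them becomes an integer, and repeat.

\item[(B)] \emph{The vertices of a finite connected graph can be listed so that consecutive
ones are at distance at most $3$} \cite{S}. Indeed, by induction a rooted tree has such a
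list that starts at the root and ends within distance 1 of it: write down the root, and
then the reversed lists of the subtrees of its children. Apply this to a spanning tree.
\end{itemize}

\begin{proof}[\bf Proof of Theorem \ref{rounding}]
For a closed ball $K$, define its sets of \emph{inner} and \emph{boundary} points by
\[
I(K)=\{x\in\omega_1:B_x\subset K\setminus\partial K\},\qquad
S(K)=\{x\in\omega_1:B_x\cap\partial K\ne\emptyset\}.
\]
Both are finite. We first choose large balls whose sets of boundary points are disjoint.

\medskip\noindent\emph{Choosing the balls.}
For $k\ge1$ let $L_k=(k!)^2$, and let $Y_k$ be the almost surely nonempty set of points of
$\omega_1$ that have no other point of $\omega_1$ within distance $L_k$. Enumerate $\Q^d$
as $q_1,q_2,\dots$ and build a factor set $X_k$ greedily: at step $j$, add all points of
$Y_k+q_j$ at distance at least $L_k$ from the points added earlier. The points of $X_k$ are
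at least $L_k$ apart, and every point of $\R^d$ is within $L_k$ of $X_k$. So the intensity
of $X_k$ lies between $1/\vol B(0,L_k)$ and $1/\vol B(0,L_k/2)$.

The balls $B(z,L_k/4)$, $z\in X_k$, are the \emph{$k$-balls}. A $k$-ball $K$ is
\emph{good} if $S(K)\cap S(K')=\emptyset$ for every $j\ge k$ and every $j$-ball $K'\ne K$.
Thus each $x\in\omega_1$ is a boundary point of at most one good ball. We claim that almost
surely
\begin{equation}\label{exhaust}
\text{every $x\in\omega_1$ is an inner point of a good $k$-ball for infinitely many $k$.}
\end{equation}
By the upper bound on the intensity, the probability that the sphere bounding some $k$-ball
meets $B(0,L_{k-1})$ is $O(L_{k-1}/L_k)=O(k^{-2})$. So almost surely this happens for only
finitely many $k$. By the lower bound, $\P(\dist(0,X_k)\le L_k/6)\ge6^{-d}$. The translation
invariant event $\{\liminf_k\dist(0,X_k)/L_k\le1/6\}$ therefore has positive probability,
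and by ergodicity it has probability 1. Hence, for infinitely many $k$, some $k$-ball $K$
has its centre within $L_k/5$ of $0$, so that
\[
B(0,L_k/20)\subset K\subset B(0,9L_k/20).
\]
If $k$ is large, then \eqref{lip} gives $R(x)\le\frac32(R(0)+3L_k/20)<L_k/4$ for every
$x\in S(K)$. Then $B_x$ misses the other $k$-balls, which are at distance at least $L_k/2$
from $K$. Also $B_x\subset B(0,L_k)$, so $B_x$ misses the spheres of all $j$-balls with
$j>k$. Thus $K$ is good, and \eqref{exhaust} follows.

\medskip\noindent\emph{Ordering the boundary points.}
Let $K$ be good. The closed balls $B_x$, $x\in S(K)$, cover the sphere $\partial K$, and
each of them meets it. The sphere is connected because $d\ge2$, so the intersection graph of
these balls is connected. List $S(K)$ as $x_1,\dots,x_n$ according to (B), and put
\[
B^*_{x_i}=B_{x_{i-1}}\cup B_{x_i}\cup B_{x_{i+1}},
\]
omitting undefined terms. If $x$ is a boundary point of no good ball, put $B^*_x=B_x$. By
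\eqref{lip} the radius at most doubles along an edge of the intersection graph, so $B^*_x$
lies within distance $(1+2(2+4+8))R(x)=29R(x)$ of $x$. Moreover, for good $K$,
\begin{equation}\label{side}
\text{if $x\notin S(K)$, then $B^*_x$ lies strictly on the same side of $\partial K$ as $x$.}
\end{equation}
This is clear if $B^*_x=B_x$. Otherwise $x\in S(K')$ for a good $K'\ne K$, and $B^*_x$ is
contained in the connected set $\bigcup_{x'\in S(K')}B_{x'}$. That set misses $\partial K$
because $S(K')\cap S(K)=\emptyset$.

\medskip\noindent\emph{Rounding.}
We modify the given fractional perfect matching $f$ in stages $k=1,2,\dots$, treating all
good $k$-balls at stage $k$. We maintain that $f$ is a fractional perfect matching, that
row $x$ is supported in $B^*_x$, and that it is supported in $B_x$ as long as $x$ is not a
boundary point of a ball already treated.

Let $K$ be a good $k$-ball, with boundary points $x_1,\dots,x_n$ in the chosen order. By
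\eqref{side}, the rows in $I(K)$ are supported in $K$, and the rows outside
$I(K)\cup S(K)$ vanish on $K$. Consider the finite flow that sends $f(x,y)$ from each
$y\in\omega_2\cap K$ to each $x\in I(K)\cup S(K)$, and for $i<n$ sends
\[
t_i=\sum_{j\le i}\ \sum_{y\in\omega_2\cap K}f(x_j,y)
\]
from $x_i$ to $x_{i+1}$. The net inflow is $-1$ at each $y$, it is $1$ on $I(K)$, and it is
$0$ at $x_1,\dots,x_{n-1}$. Net inflows sum to zero, so the one at $x_n$ is an integer too.
Round this flow by (A). For $x\in I(K)\cup S(K)$, let $g(x,y)$ be the rounded value of
$f(x,y)$ if $y\in K$, and let $g(x,y)=f(x,y)$ if $y\notin K$. On these rows, $g$ is
nonnegative, vanishes wherever $f$ does, and has the same column sums as $f$. Each row of
$g$ in $I(K)$ is the indicator of a single point.

It remains to repair the sums of the rows in $S(K)$. Let $u_i$ be the total mass of $g$ in
the rows $x_1,\dots,x_i$. For $0<i<n$, the difference $u_i-i$ is the change made to $t_i$ by
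the rounding. The net inflow at $x_n$ has not changed, so
\[
0=u_0\le u_1\le\dots\le u_n=n,\qquad |u_i-i|<1 .
\]
Spread row $x_i$ of $g$ evenly over the interval $J_i=[u_{i-1},u_i]$, and give to $x_j$ the
mass that lies over $[j-1,j]$. That is, with $|\cdot|$ denoting length, the new rows are
\[
f'(x_j,\cdot)=\sum_{i:\,|J_i|>0}\frac{|J_i\cap[j-1,j]|}{|J_i|}\,g(x_i,\cdot),
\qquad\qquad
f'(x,\cdot)=g(x,\cdot)\quad(x\in I(K)).
\]
Every new row sums to 1, and the column sums are preserved. Since $J_i\subset(i-2,i+1)$, only
terms with $|i-j|\le1$ contribute. Row $x_i$ of $g$ is supported in $B_{x_i}$, because $x_i$
is a boundary point of no good ball other than $K$. Hence $f'(x_j,\cdot)$ is supported in
$B^*_{x_j}$, as required.

We have changed only rows $x$ for which $B_x$ meets $K$. No $B_x$ meets two good $k$-balls:
they are disjoint, so $x$ would be a boundary point of both. All good $k$-balls can
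therefore be treated simultaneously, which completes stage $k$.

\medskip\noindent\emph{The limit.}
Fix $x\in\omega_1$. It serves as a boundary point at no more than one stage, and by
\eqref{exhaust} it is an inner point at arbitrarily late stages. At such a stage its row
becomes the indicator of a single point, and further rounding does not alter integers. So
row $x$ is eventually the indicator of a fixed point $m(x)\in\omega_2\cap B^*_x$. Each
$y\in\omega_2$ lies in finitely many of the balls $B_x$, and hence in finitely many of the
sets $B^*_x$. The column sums therefore remain 1 in the limit, which means that $m$ is a
bijection.

Each application of (A) or (B) chooses among finitely many options on a finite set of points.
Number these points lexicographically and take the first admissible option in a fixed order.
This rule is measurable and commutes with translations, so $m$ is a factor.
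\end{proof}

\begin{remark}
The assumption $d\ge3$ enters only in \eqref{union}. The exponent $5/4$ in \eqref{delta} has
to exceed $1$ for the movements of the walls to be summable, and it has to be less than
$d/2$ for the union bound to converge. Theorem~\ref{rounding} uses the Poisson distribution
only through stationarity, ergodicity and the nonemptiness of the sets $Y_k$, and it needs
no bound on the tail of $R$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady, On optimal matchings,
\emph{Combinatorica} \textbf{4} (1984), 259--264.

\bibitem{BKS} M. Bowen, G. Kun and M. Sabok, Perfect matchings in hyperfinite graphings,
arXiv:2106.01988.

\bibitem{BKS2} M. Bowen, G. Kun and M. Sabok, The uniform Gardner conjecture and rounding
Borel flows, arXiv:2212.03785.

\bibitem{HPPS} A. E. Holroyd, R. Pemantle, Y. Peres and O. Schramm, Poisson matching,
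\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{45} (2009), 266--287.

\bibitem{K} D. E. Knuth, Two-way rounding, \emph{SIAM J. Discrete Math.} \textbf{8} (1995),
281--290.

\bibitem{MT} R. Mark\'o and \'A. Tim\'ar, A Poisson allocation of optimal tail,
\emph{Ann. Probab.} \textbf{44} (2016), 1285--1307.

\bibitem{MU} A. S. Marks and S. T. Unger, Borel circle squaring, \emph{Ann. of Math.}
\textbf{186} (2017), 581--605.

\bibitem{MNP} A. M\'ath\'e, J. A. Noel and O. Pikhurko, Circle squaring with pieces of small
boundary and low Borel complexity, arXiv:2202.01412.

\bibitem{S} M. Sekanina, On an ordering of the set of vertices of a connected graph,
\emph{Publ. Fac. Sci. Univ. Brno} \textbf{412} (1960), 137--142.

\bibitem{SY} Y. Spinka and O. Yakir, Optimal factor matchings for point processes on
non-amenable unimodular graphs, arXiv:2601.08983.

\bibitem{T} \'A. Tim\'ar, A factor matching of optimal tail between Poisson processes,
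\emph{Combinatorica} \textbf{43} (2023); arXiv:2106.04524.

\end{thebibliography}

\end{document}
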